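\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Pp}[subsubsection]{Proposition}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\gp}{\mathfrak p}\newcommand{\gq}{\mathfrak q}
\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\PP}{{\mathbb P}}
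\newcommand{\DD}{{\mathbb D}}\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\one}{{\mathbf 1}}\newcommand{\sN}{{\mathsf N}}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Pic}{\on{Pic}}
\newcommand{\uPic}{\on{\underline{Pic}}}
\newcommand{\Aut}{\on{Aut}}\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\WP}{\on{WP}}\newcommand{\mult}{\on{mult}}
\newcommand{\dimrel}{\on{dim.rel}}\newcommand{\id}{\on{id}}
\newcommand{\ev}{\on{ev}}\newcommand{\tr}{\on{tr}}
\newcommand{\Quot}{\on{Quot}}\newcommand{\Gys}{\on{Gys}}
\newcommand{\Ss}{\on{SS}}\newcommand{\D}{\on{D}}
\renewcommand{\H}{\on{H}}\renewcommand{\div}{\on{div}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title{Geometric Waldspurger periods and Clifford modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lysenko's geometric Waldspurger formula for a double covering of curves, ramified or not. It uses no theta-lifting. The Hecke operators make the restriction of the automorphic sheaf to the torus a Clifford module for the convolution product. A self-intersection formula shows that the commutant of this action has finite support, and an Euler characteristic count shows that the commutant is trivial.
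\end{abstract}
\maketitle

\section{Introduction and main results}

\sssec{} Let $\phi:Y\to X$ be a double covering of smooth projective connected curves, and $E$ an irreducible rank two local system on $X$. The geometric Waldspurger formula computes the square of the period of the automorphic sheaf $\Aut_E$ along the torus attached to $\phi$. It is due to Lysenko, see \cite[Theorem~5]{Ly1} for \'etale coverings and \cite[Theorem~1.1.6]{Ly2} in general. We give a new proof, which treats both cases at once.

The argument of \cite{Ly1,Ly2} follows that of Waldspurger \cite{W}. It needs the theta-sheaf, the Shimizu lifting, a Siegel--Weil formula and a Rankin--Selberg convolution. In the ramified case it also needs a ramified theta-lifting, its Hecke property, and the local geometric Weil representation. None of these appears below. Our only automorphic input is the list of basic properties of $\Aut_E$ in Section~\ref{S_inputs}. We read the formula as the statement that a certain Clifford module is irreducible, and check this directly.

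\sssec{} That such periods should be spinor modules is suggested in \cite[Remark~1.1.7 and Conjecture~1.2.13]{Ly2}, and in general in \cite[Section~12.8]{BZSV}. Clifford actions on periods by Hecke correspondences were constructed by Liu and Wang \cite{LW}, see also \cite{Liu}. Section~\ref{S_Hecke} is an elementary version of their construction for our torus, and the use made there of $c_1(T_Y)\ne 0$ also occurs in \cite{LW}.

The closest work is that of Chen and Wang \cite{CW}. They prove irreducibility of the Clifford module for $\on{SO}_n\times\on{SO}_{n-1}$, $n\ge 4$, in the de Rham setting, over a component of the stack of irreducible local systems. They deduce the local vanishing of an Atiyah class from a moment map identity, and then compute one fibre using opers. This relies on the geometric Langlands equivalence and on derived Satake equivalences. Our proof has the same outline, and Proposition~\ref{Pp_support} is the counterpart of their vanishing. It is carried out instead in the convolution category of the torus, for one $\ell$-adic $E$, and needs neither of these tools.

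Two further ideas are borrowed. The Hecke property is used to control the restriction of $\Aut_E$ in \cite[Theorem~3]{Ly1}. Replacing $E$ by a trivial local system in order to compute Euler characteristics is a device of \cite{FGV}.

\sssec{General notation} We work over an algebraically closed field $k$ of characteristic $p>2$, with $\Qlb$-sheaves for a prime $\ell\ne p$. Tate twists are ignored. We write $\D(S)$ for the bounded constructible derived category of a stack $S$ of finite type, $\DD$ for the Verdier duality, and $\dimrel(f)$ for the relative dimension of a map $f$. A complex is \emph{lisse} if its cohomology sheaves are local systems.

Let $g$ and $g_Y$ be the genera of $X$ and $Y$, and $\Omega$ and $\Omega_Y$ their canonical bundles. The existence of $E$ forces $g\ge2$. We write $\Pic$ for the Picard stack and $\uPic$ for the Picard scheme. For a local system $W$ on a curve, $W^{(r)}$ is its symmetric power on the $r$-th symmetric power of the curve. If $W$ has rank one, $AW$ is the associated character sheaf on the Picard stack.

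\ssec{Geometric Waldspurger periods}

\sssec{} Write $\phi_*\cO_Y=\cO_X\oplus\cE_\phi$. Let $D$ be the branch divisor, $d\ge0$ its degree, $\sigma$ the involution of $Y$ over $X$, and $N$ the norm map, for line bundles or rank one local systems. Put $U_\phi=\phi_*\Gm/\Gm$ and
$$
P=\Bun_{U_\phi}=\Pic Y/\Pic X=\uPic Y/\uPic X,
$$
the quotients being taken as stacks. This is a smooth proper commutative group stack. Its two components $P^a$, $a\in\ZZ/2\ZZ$, are indexed by the parity of the degree. It is a scheme for $d>0$, and a $\mu_2$-gerbe over a scheme for $d=0$.

We write the group law $\mult$ additively. Let $e_\phi:\Pic Y\to P$, $\cB\mapsto[\cB]$, be the projection, and define $m_{\phi,r}:Y^{(r)}\to P$ by $D'\mapsto[\cO(-D')]$. Let $\phi_1:\Pic Y\to\Bun_2$ be the map $\cB\mapsto\phi_*\cB$. These are the maps of \cite[Section~1.1]{Ly2}. The sheaf $\Aut_E$ on $\Bun_2$ is normalized as in \cite{FGV}.

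\begin{Thm}\label{Th_main}
Let $E$ be an irreducible rank two local system on $X$, and $\cJ$ a rank one local system on $Y$ with $N(\cJ)\iso\det E$.

\noindent i) There is a perverse sheaf $\cK$ on $P$, unique up to isomorphism, with
$$
e_\phi^*\cK[\dimrel(e_\phi)]\iso A\cJ^{-1}\otimes\phi_1^*\Aut_E[\dimrel(\phi_1)].
$$
ii) There is an isomorphism
$$
\mult_!(\cK\boxtimes\cK)\iso\bigoplus_{r\ge0}\,(A\cJ^{-1})_{\Omega_Y}\otimes(m_{\phi,r})_!(\cJ\otimes\phi^*E^*)^{(r)}[r].
$$
iii) Set $\WP^a=\RG_c(P^a,\cK)$. For $a\in\ZZ/2\ZZ$ one has
$$
\bigoplus_{a_1+a_2=a}\WP^{a_1}\otimes\WP^{a_2}\iso\bigoplus_{r\equiv a}\,(A\cJ^{-1})_{\Omega_Y}\otimes\RG(Y^{(r)},(\cJ\otimes\phi^*E^*)^{(r)})[r],
$$
and both sides are placed in degree zero.

\noindent iv) $\cK$ is a direct sum of irreducible perverse sheaves.
\end{Thm}

This is \cite[Theorem~1.1.6]{Ly2}, slightly sharpened: no shifts occur in iv), and iii) does not require $\phi^*E$ to be irreducible. The factor $(A\cJ^{-1})_{\Omega_Y}$ is a one-dimensional vector space. It does not affect the existence of the isomorphisms, and we suppress such factors from now on.

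\sssec{} The proof also works in families. Take $\det E$ and $\cJ$ trivial. Let $\on{RCov}^d$ denote the stack of connected double coverings of $X$ with $d$ branch points. As $\phi$ varies, the pull-backs of $\Aut_E$ to $P$ define a complex on the total space of the family. Let $\cF_E$ be its direct image to $\on{RCov}^d$, shifted so that its fibres are $\WP^0\oplus\WP^1$. Let $\cV$ be the local system with fibres $\H^1(Y,\phi^*E)$. The symplectic form on $E$ gives it the symmetric form $\int_Y\langle v\cup\sigma^*w\rangle$.

\begin{Cor}\label{Cor_main}
$\cF_E$ is a self-dual local system, and the Clifford algebra of $\cV$ is isomorphic to ${\mathcal E}nd(\cF_E)$ as a sheaf of $\ZZ/2\ZZ$-graded algebras. In particular, $\cF_E^{\otimes2}\iso\oplus_r\wedge^r\cV$.
\end{Cor}

This is the formula of \cite[Corollary~1.2.9]{Ly2}, where $\cF_E$ is interpreted as a Whittaker coefficient of a theta-lift. An isomorphism of algebras is predicted in \cite[Conjecture~1.2.13]{Ly2}. We do not compare ours with the isomorphism constructed there.

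\section{Strategy of the proof and other results}

\ssec{What we use}\label{S_inputs}

\sssec{} The sheaf $\Aut_E$ is constructed in \cite{Dr,FGV}. We need the following properties. For (A2) see \cite[Section~1.1]{FGV}, and for (A3) see \cite[Sections~3 and 7.9]{FGV}.

\smallskip\noindent
(A1) $\Aut_E$ is perverse, irreducible on each component of $\Bun_2$, and has central character $\det E$. By its construction, $\DD\Aut_E\iso\Aut_{E^*}$, and $\Aut_{E\otimes\lambda}\iso\Aut_E\otimes\det^*A\lambda$ for $\lambda$ of rank one.

\smallskip\noindent
(A2) Consider the stack of modifications $M_0\subset M_1$ of length one at a variable point $x$. Let $\gp_0$ send it to $(x,M_0)$, and $h_1$ send it to $M_1$. There is an isomorphism $E\boxtimes\Aut_E\iso\gp_{0*}h_1^*\Aut_E[1]$. Its second iterate is $S_2$-equivariant away from the diagonal of $X^2$.

\smallskip\noindent
(A3) Let $0\to\Omega\to M\to L\to0$ be a family of extensions parametrized by a variety $S$, with $L$ a line bundle of degree $m>2g-2$. Consider the scheme over $S$ of nonzero sections $v\in\H^0(X,L)$. Let $\ev(v)\in\mathbb A^1$ be the pairing of $v$ with the class of the extension. Then the pull-back of $\Aut_E$ to $S$ is the $!$-direct image of $\div^*E^{(m)}\otimes\ev^*\cL_\psi$, up to a shift depending only on $m$. Here $\cL_\psi$ is an Artin--Schreier sheaf.

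\sssec{} By a theorem of Deligne \cite[Section~2]{Il}, the Euler characteristic of a sheaf depends only on its ranks and its wild ramification. We use two cases of this.

\smallskip\noindent
(D1) Two constructible sheaves on a proper variety have the same Euler characteristic if they have lattices with \'etale locally isomorphic reductions.

\smallskip\noindent
(D2) On any variety, $\chi_c$ is unchanged by tensoring with a rank one local system of order prime to $p$.

\ssec{Convolution}

\sssec{} Put $K*K'=\mult_!(K\boxtimes K')$. Since $P$ is proper, $\D(P)$ is a rigid symmetric monoidal category with duality $K^\vee=[-1]^*\DD K$, as for abelian varieties \cite{KW}. Its unit $\one$ is the direct image of $\Qlb$ under the zero section. It is idempotent complete and has finite-dimensional $\Hom$ spaces.

The character sheaves on $P$ are the descents of the $A\cJ$ with $N(\cJ)$ trivial. For such a sheaf $\cL$, both $K\mapsto K\otimes\cL$ and
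$$
\omega_\cL(K)=\RG(P,K\otimes\cL)
$$
are symmetric monoidal functors.

\sssec{Reduction} The group $\pi_1(X)^{ab}$ is torsion free, so $\det E$ has a square root $\lambda$. Replace $(E,\cJ)$ by $(E\otimes\lambda^{-1},\cJ\otimes\phi^*\lambda^{-1})$. By (A1) this does not change the complexes in Theorem~\ref{Th_main}. So we may assume $\det E$ trivial. Then $A\cJ^{-1}$ descends to a character sheaf $\cL$ on $P$, and $m_{\phi,r}^*\cL=\cJ^{(r)}$. Tensoring by $\cL$ carries the assertions i), ii), iv) for trivial $\cJ$ to those for $\cJ$. Part iii) will follow from ii) and Lemma~\ref{Lm_H1}.

\emph{From now on $\det E$ and $\cJ$ are trivial.} Let $\langle\,,\rangle:E\otimes E\to\Qlb$ be the symplectic form, and $\delta:\Qlb\to E\otimes E$ the alternating tensor with $\langle\delta\rangle=2$.

Put $H=\on{PGL}_2$. By (A1), $\Aut_E$ descends, up to a shift, to a self-dual perverse sheaf $F$ on $\Bun_H$, irreducible on both components. The isomorphism of (A2) descends as well. Its $S_2$-equivariance is insensitive to rescaling, so it holds for $F$. The map $\phi_1$ induces $\nu:P\to\Bun_H$, and we set
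$$
\cK=\nu^*F[\dimrel(\nu)].
$$
This complex satisfies the isomorphism in i). Once it is known to be perverse, it is unique, because $e_\phi$ is smooth with connected fibres on each component of $\Pic Y$.

\sssec{} Define $\iota:Y\to P$ by $y\mapsto[\cO(y)]$. One has $\iota\circ\sigma=-\iota$, since $\cO(y+\sigma y)$ comes from $X$. Put
$$
W=\phi^*E,\qquad V=\iota_*W[1],\qquad n=4g_Y-4 .
$$
We have $\sigma^*W=W\iso W^*$. Because of the shift in $V$, the exterior powers for convolution are
\begin{equation}\label{eq_wedge}
\wedge^rV\iso(m_{\phi,r})_!W^{(r)}[r].
\end{equation}
The isomorphism $\DD(W[1])\iso\sigma^*W[1]$ identifies $V^\vee$ with $V$. Let $q:V*V\to\one$ be the resulting perfect symmetric pairing. Explicitly, one restricts $W[1]\boxtimes W[1]$ to the graph of $\sigma$, applies $\langle\,,\rangle$, and then applies the trace map of $Y$.

\begin{Lm}\label{Lm_H1}
For any character sheaf $\cL$ on $P$, the complex $\omega_\cL(V)$ is a vector space of dimension $n$ placed in degree zero.
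\end{Lm}
\begin{proof}
The local system $\cJ'=\iota^*\cL$ has trivial norm. By duality it suffices to show that $\H^0(Y,W\otimes\cJ')=0$ for all such $\cJ'$. If $d>0$, then $\pi_1(Y)\to\pi_1(X)$ is onto, so $W$ is irreducible. If $d=0$, a nonzero section gives an isomorphism $E\iso\phi_*\cJ'$. This is impossible, because $\det\phi_*\cJ'$ is the nontrivial character defined by $\phi$.
\end{proof}

\sssec{} It is convenient to have a scheme covering $P$. Fix $x_0\in X$ and set
$$
\tilde P=\{\cB\in\uPic Y\mid N(\cB)\simeq\cO(x_0)^{\deg\cB}\}\,/\,\phi^*\cO(x_0)^{\ZZ}.
$$
This is a proper group scheme. The homomorphism $u:\tilde P\to P$ is a torsor under the group $\Gamma$ of $2$-torsion points of $\uPic X$, which has order $2^{2g}$. Put $\tilde P^a=u^{-1}(P^a)$. We have $u_*\Qlb=\oplus_\eta\cL_\eta$, a sum of character sheaves indexed by the characters $\eta$ of $\Gamma$. Writing $\omega_\eta$ for $\omega_{\cL_\eta}$, we get
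\begin{equation}\label{eq_cover}
\oplus_\eta\,\omega_\eta(K)=\RG(\tilde P,u^*K).
\end{equation}

\ssec{Strategy of the proof of Theorem~\ref{Th_main}}

\sssec{Step 1} In Section~\ref{S_restr} we show that $\cK$ is perverse and $\cK\simeq\cK^\vee$, and we compute its Euler characteristic. In view of (\ref{eq_wedge}), part ii) then says that the algebra $\cA=\cK*\cK^\vee$ is isomorphic to $\oplus_r\wedge^rV$.

\sssec{Step 2} The inclusion $\phi_*\cB\subset\phi_*\cB(y)$ is a Hecke modification. In Section~\ref{S_Hecke} we deduce from this a map $c:V*\cK\to\cK$ satisfying the Clifford relation for $q$. We also show that a quadratic expression in $c$ is the Chern class of the universal line bundle.

\sssec{Step 3} In Section~\ref{S_periods} we obtain $\cA\simeq(\oplus_r\wedge^rV)*\cZ$ formally, where $\cZ$ is the commutant of $c$. Since $\cZ$ commutes with the above Chern class, it has finite support. The Euler characteristic then forces $\cZ=\one$.

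\sssec{} Part iv) is quoted in \cite{Ly2} from \cite[Remark~10]{Ly1}. We deduce it from ii) in Appendix~\ref{S_app}, without any purity assumption on $E$. Nothing else depends on the appendix.

\section{Restriction of the automorphic sheaf to the torus}\label{S_restr}

\ssec{Perversity}

\sssec{} Let $r=4g-3$, and let $U\subset X^r$ be the complement of the diagonals. Let $\cQ$ classify $(x_i)\in U$, $[\cB]\in P$, and an upper modification $M=\phi_*\cB\subset M'$ of length one at each $x_i$. Consider the maps
$$
U\times P\xleftarrow{\ \gp\ }\cQ\xrightarrow{\ \gq\ }\Bun_H ,
$$
where $\gq$ remembers $M'$. The map $\gp$ is smooth and proper. By (A2) and base change,
\begin{equation}\label{eq_Hecke_r}
\gp_*\gq^*F[\dimrel(\gq)]\iso E^{\boxtimes r}[r]\boxtimes\cK .
\end{equation}
A covector to $\Bun_H$ at $M'$ is a traceless map $\theta:M'\to M'\otimes\Omega$. A covector to $P$ is a section $\xi\in\H^0(X,\cE_\phi^{-1}\otimes\Omega)$.

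\begin{Lm}\label{Lm_covector}
Suppose that $\theta\ne0$ and $\gq^*\theta=\gp^*(0,\xi)$ at a point of $\cQ$. Then $\xi\ne0$, and $[\cB]=[\cO(D')]$ for an effective divisor $D'$ on $Y$ with $\phi_*D'\le\div\xi$.
\end{Lm}
\begin{proof}
Pick a coordinate $z$ at $x_i$ and a local basis $f_1,f_2$ of $M'$ such that $zf_1,f_2$ is a basis of $M$. Moving $x_i$ and the modification, with $\cB$ fixed, deforms $M'$ by the polar parts $z^{-1}v$, where $v$ is any constant matrix killing $f_2$. So $\tr(\theta v)$ vanishes at $x_i$ for all such $v$. This means that $\theta(M')\subset M\otimes\Omega$. Hence $\det\theta\in\H^0(X,\Omega^2)$ has more than $4g-4$ zeros, and $\theta$ is a nonzero nilpotent Higgs field on $M$.

Let $L\subset M$ be its kernel, so that $\theta$ factors through a nonzero map $M/L\to L\otimes\Omega$. Let $t:\cE_\phi\otimes M\to M$ be the multiplication. Deforming $\cB$ by polar parts away from the $x_i$ gives $\xi=\tr(\theta t)$. Thus $\xi$ is the composition
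$$
\cE_\phi\otimes L\xrightarrow{\ t\ }M/L\xrightarrow{\ \theta\ }L\otimes\Omega .
$$
The inclusion $L\subset\phi_*\cB$ gives a map $\phi^*L\to\cB$, which is injective since $Y$ is irreducible. Let $D'$ be its divisor. Then $\phi_*\phi^*L=L\oplus(\cE_\phi\otimes L)$ is a subsheaf of $M$ with quotient $\phi_*(\cB|_{D'})$. So the first arrow above is nonzero, with divisor $\phi_*D'$.
\end{proof}

\begin{Pp}\label{Pp_perverse}
$\cK$ is perverse, and $\cK\simeq\DD\cK\simeq\cK^\vee$.
\end{Pp}
\begin{proof}
The case $\xi=0$ of Lemma~\ref{Lm_covector} shows that $\gq$ is smooth. So the left side of (\ref{eq_Hecke_r}) is self-dual. Restricting to a point of $U$ gives $\cK^{\oplus2^r}\simeq(\DD\cK)^{\oplus2^r}$, and $\cK\simeq\DD\cK$ by the Krull--Schmidt theorem.

Being a map of smooth stacks, $\nu$ is locally a regular closed immersion followed by a smooth map. Hence $\cK$ lies in perverse degrees $\ge0$ by \cite[4.1.10]{BBD}. As it is self-dual, it is perverse.

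Finally, $\sigma^*$ induces $[-1]$ on $P$, and $\phi_*\sigma^*\cB=\phi_*\cB$. So $\nu\circ[-1]\simeq\nu$ and $\cK^\vee\simeq\cK$.
\end{proof}

\ssec{Euler characteristics}

\begin{Lm}\label{Lm_Quot}
Let $M$ be a family of rank two bundles of degree $m+2g-2$, with $m>2g-2$, parametrized by a variety $S$. Assume that locally on $S$ it has a subbundle isomorphic to $\Omega$. Let $\Quot_j$ be the scheme of pairs $(s,L')$, where $s\in S$ and $L'\subset M_s$ is a subsheaf of rank one and degree $j$. Then
$$
\chi_c(S,\Aut_E)=\pm\sum_{j\ge0}\chi_c(\Quot_j),
$$
with a sign depending only on $m$.
\end{Lm}
\begin{proof}
By additivity we may assume that we are in the situation of (A3). Integrate first along the $\Gm$-orbits of sections $v$. The orbits with $\ev=0$ contribute zero, and on the others $\cL_\psi$ integrates to $\Qlb[-1]$. So, up to sign, the left side is $\chi_c(\{\ev(v)=1\},\div^*E^{(m)})$.

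\'Etale locally on $X^{(m)}$, the reduction of a lattice in $E^{(m)}$ does not depend on the rank two local system $E$. Compactify $\{\ev(v)=1\}$ over $X^{(m)}$ and apply (D1). This allows us to replace $E$ by $\Qlb^2$. Now $(\Qlb^2)^{(m)}$ is the direct image of the constant sheaf under $\coprod_iX^{(i)}\times X^{(m-i)}\to X^{(m)}$. We obtain $\sum_{i=0}^m\chi_c(R_i)$, where
$$
R_i=\{(s,D_1,v)\mid D_1\in X^{(i)},\ v\in\H^0(X,L_s(-D_1)),\ \ev(v)=1\}.
$$

Let $B_i\subset S\times X^{(i)}$ be the locus where $\ev$ vanishes on $\H^0(X,L_s(-D_1))$. Over the strata of its complement, $R_i$ is a bundle of affine spaces. So
$$
\chi_c(R_i)=\chi_c(S)\chi(X^{(i)})-\chi_c(B_i).
$$
By Serre duality, $B_i$ is the locus where $L_s(-D_1)\to L_s$ lifts to $M_s$. The lifts form an affine space. They are exactly the points of $\Quot_{m-i}$ with $L'\not\subset\Omega$. The points of $\Quot_j$ with $L'\subset\Omega$ form $S\times X^{(2g-2-j)}$, which is empty for $j>2g-2$. So
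$$
\chi_c(B_{m-j})=\chi_c(\Quot_j)-\chi_c(S)\chi(X^{(2g-2-j)}),
$$
and $\Quot_j$ is empty for $j>m$. Since $\sum_i\chi(X^{(i)})z^i=(1-z)^{2g-2}$ and $g\ge2$, the terms containing $\chi_c(S)$ add up to zero.
\end{proof}

\begin{Pp}\label{Pp_Euler}
i) For each $a$ one has $\chi(\tilde P^a,u^*\cK)=\pm2^{2g}\cdot2^{n/2-1}$.

\noindent ii) The Euler characteristic of $\omega_\eta(\cK)$ does not depend on $\eta$.
\end{Pp}
\begin{proof}
i) Represent $\tilde P^a$ by line bundles of a large degree $m'\equiv a$, and choose a Poincar\'e bundle. The bundles $\Omega^{-1}\otimes\phi_*\cB$ are then globally generated and have no $\H^1$. So they have nowhere vanishing sections locally on $\tilde P^a$, and Lemma~\ref{Lm_Quot} applies.

A subsheaf $L'\subset\phi_*\cB$ is the same as a nonzero map $\phi^*L'\to\cB$. Thus $\Quot_j$ classifies $L'\in\uPic^jX$ and $D'\in Y^{(m'-2j)}$ with $L'^2(\phi_*D')\simeq\cO(m'x_0)$. This is a $\Gamma$-torsor over $Y^{(m'-2j)}$. By (D2), the sum in the lemma is
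$$
2^{2g}\sum_{r\equiv a}\chi(Y^{(r)})=2^{2g}\sum_{r\equiv a}(-1)^r\binom{2g_Y-2}{r}=\pm2^{2g}\cdot2^{2g_Y-3}.
$$

ii) For $d>0$ this is (D2), since $P$ is a scheme. Let $d=0$. Pick $x\in X$ with preimages $y,\sigma y$. Let $\cQ_x\to P$ be the $\PP^1$-bundle of modifications $\phi_*\cB\subset M'$ at $x$, and $G$ the pull-back of $F$ via $M'$. Let $\cQ_x^\circ$ be the complement of the two sections $M'=\phi_*\cB(y)$ and $M'=\phi_*\cB(\sigma y)$.

Put $\chi_\eta=\chi(P,\nu^*F\otimes\cL_\eta)$. By (A2), $\chi(\cQ_x,G\otimes\cL_\eta)=-2\chi_\eta$. Each section contributes $\chi_\eta$, because $\cL_\eta$ is translation invariant. So $\chi_c(\cQ_x^\circ,G\otimes\cL_\eta)=-4\chi_\eta$. The nontrivial automorphism of a point of $P$ acts on the fibre $\PP^1$ through $t:\cE_\phi\otimes\phi_*\cB\iso\phi_*\cB$. It fixes only the two removed points. Hence $\cQ_x^\circ$ is a scheme, and (D2) applies to it.
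\end{proof}

\section{Hecke operators and the Clifford relation}\label{S_Hecke}

In this section we construct $c$ and prove the two identities of Step~2.

\ssec{A self-intersection formula}

\sssec{} Let $\cH$ be the stack of modifications $M_0\subset M_1$ of length one at a point $x\in X$, taken up to tensoring by line bundles. Let $h_i:\cH\to\Bun_H$ remember $M_i$, and put $\gp_i=(x,h_i):\cH\to X\times\Bun_H$. Both $\gp_i$ are $\PP^1$-bundles. They are exchanged by the involution
$$
\tau:(M_0\subset M_1)\mapsto(M_1\subset M_0(x)).
$$
We also write $E$ for its pull-back to $\cH$. The isomorphism of (A2) is adjoint to a morphism
$$
b:E\otimes h_0^*F\to h_1^*F[1].
$$

\begin{Lm}\label{Lm_selfint}
The composition
$$
h_0^*F\xrightarrow{\ \delta\ }E\otimes E\otimes h_0^*F\xrightarrow{\ b\ }E\otimes h_1^*F[1]\xrightarrow{\ \tau^*b\ }h_0^*F[2]
$$
is the cup product with $\kappa\,c_1(T_{\gp_1})$. Here $T_{\gp_1}$ is the relative tangent bundle, and $\kappa$ is a nonzero constant on each component of $\cH$.
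\end{Lm}
\begin{proof}
For any complex $G$ on $\cH$, consider the unit followed by the counit,
$$
G\to\gp_1^!\gp_{1*}G=\gp_1^*\gp_{1*}G[2]\to G[2].
$$
By base change, the first arrow is the Gysin map of the diagonal of $\cH\times_{X\times\Bun_H}\cH$, and the second is the restriction to this diagonal. So the composition is $c_1(T_{\gp_1})$.

Take $G=h_0^*F$. By (A2) and the symmetry $\tau$, we have $\gp_{1*}G[1]\simeq E\boxtimes F$, and the counit is $\tau^*b$. The unit and $b\circ\delta$ both lie in
$$
\Hom(h_0^*F,E\otimes h_1^*F[1])=\Hom(\gp_{1*}h_0^*F[1],E\boxtimes F)=\End(E\boxtimes F).
$$
On each component this space is one-dimensional, as $E$ and $F$ are irreducible. Both elements are nonzero on each component, so they are proportional.
\end{proof}

\ssec{The commutation relation}

\sssec{} Let $s:Y\times P\to\cH$ send $(y,[\cB])$ to $(\phi_*\cB\subset\phi_*\cB(y))$. Pulling back $b$ gives a morphism of complexes on $Y\times P$,
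$$
c(y,\zeta):W_y\otimes\cK_\zeta\to\cK_{\zeta+\iota(y)}[1].
$$
The arguments only indicate the pull-backs involved; all identities below hold in the derived category of the relevant product. On $Y^2\times P$ put
$$
c_2(y_1,y_2,\zeta)=c(y_2,\zeta+\iota(y_1))\circ c(y_1,\zeta):W\boxtimes W\boxtimes\cK\to m_2^*\cK[2],
$$
where $m_2(y_1,y_2,\zeta)=\zeta+\iota(y_1)+\iota(y_2)$. Let $c_2'$ be obtained from $c_2$ by exchanging $y_1$ with $y_2$, and the two factors $W$.

Let $i:Y\times P\to Y^2\times P$ be the embedding $(y,\zeta)\mapsto(y,\sigma y,\zeta)$. Then $m_2\circ i$ is the projection to $P$. Let $\Gys$ be the composition of the restriction, the form $\langle\,,\rangle$, and the Gysin map:
$$
W\boxtimes W\boxtimes\cK\to i_*((W\otimes W)\boxtimes\cK)\to i_*(\Qlb\boxtimes\cK)\to m_2^*\cK[2].
$$
Let $\cP$ be the line bundle on $Y\times P$ with fibre $\cB_y\otimes\cB_{\sigma y}^{-1}$ at $(y,[\cB])$. By means of $s$, we view $\kappa$ as a locally constant function on $P$.

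\begin{Pp}\label{Pp_relations}
i) The morphism $i^*c_2\circ\delta:\Qlb\boxtimes\cK\to\Qlb\boxtimes\cK[2]$ is the cup product with $\kappa\,(c_1(\cP)+c_1(T_Y))$.

\noindent ii) One has $c_2-c_2'=\kappa\Gys$.
\end{Pp}
\begin{proof}
i) We have $\tau s(y,\zeta)=s(\sigma y,\zeta+\iota(y))$. So our morphism is the pull-back of the one in Lemma~\ref{Lm_selfint}. The fibre of $T_{\gp_1}$ is $\Hom(M_0/M_1(-x),M_1/M_0)$. At $s(y,[\cB])$ this is $\Hom(\cB_{\sigma y},\cB(y)_y)$. Thus $s^*T_{\gp_1}=\cP\otimes T_Y$.

\smallskip
ii) Let $\cH_2$ classify chains $M_0\subset M_1\subset M_2$ of modifications at $x_1,x_2$. Let $\bar\cH_2$ classify $M_0\subset M_2$ together with $(x_1,x_2)$ such that $\div(M_2/M_0)=x_1+x_2$. Both are taken up to line bundles, and $S_2$ acts on $\bar\cH_2$. Let $h_2$ remember $M_2$, and let $\bar\gp$ remember $(x_1,x_2,M_0)$.

The projection $\rho:\cH_2\to\bar\cH_2$ is a $\PP^1$-bundle over the locus $\Sigma\simeq X\times\Bun_H$ where $M_2=M_0(x)$. This locus has codimension three, and $\rho$ is an isomorphism elsewhere. So $\rho$ is small. Hence $\cI=\rho_*\Qlb$ is a shifted intersection complex, and it is $S_2$-equivariant. Its cohomology sheaves are $\Qlb$ in degree $0$ and $(\Qlb)_\Sigma$ in degree $2$.

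The second iterate of (A2) is an isomorphism
$$
E\boxtimes E\boxtimes F\iso\bar\gp_*(\cI\otimes h_2^*F)[2].
$$
It is $S_2$-equivariant off the diagonal. An endomorphism of the left side is determined by its restriction to that open set, so the isomorphism is equivariant everywhere. Therefore so is its adjoint
$$
\bar b:\bar\gp^*(E\boxtimes E\boxtimes F)\to\cI\otimes h_2^*F[2].
$$

Let $f:Y^2\times P\to\bar\cH_2$ be the $S_2$-equivariant map given by $\phi_*\cB\subset\phi_*\cB(y_1+y_2)$. The set $f^{-1}(\Sigma)$ is given by $y_2=\sigma y_1$, so it is the image of $i$. The intermediate bundle $\phi_*\cB(y_1)$ lifts $f$ to $\cH_2$, and so defines a morphism $\pi:f^*\cI\to\Qlb$. Let $\pi'$ be its transform under the transposition. Then $c_2=\pi\circ f^*\bar b$ by construction, and $c_2'=\pi'\circ f^*\bar b$ by the equivariance of $\bar b$.

Both $\pi$ and $\pi'$ are the identity on the cohomology sheaf of degree $0$. So $\pi-\pi'$ factors as
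$$
f^*\cI\to i_*\Qlb[-2]\to\Qlb ,
$$
and by purity the second arrow is a locally constant multiple of the Gysin map. The composition of $\bar b$ with $\cI\to(\Qlb)_\Sigma[-2]$ amounts to a morphism $(E\otimes E)\boxtimes F\to\Qlb\boxtimes F$ on $\Sigma$. By Schur's lemma, it is a locally constant multiple of $\langle\,,\rangle$. Hence
$$
c_2-c_2'=\kappa'\Gys
$$
for a locally constant function $\kappa'$ on $P$.

To find $\kappa'$, apply $i^*$ and compose with $\delta$. The normal bundle of $i$ is $T_Y$, so the right side gives $2\kappa'c_1(T_Y)$. As $\delta$ is alternating, $i^*c_2'\circ\delta=-\sigma^*(i^*c_2\circ\delta)$. Since $\sigma^*\cP=\cP^{-1}$, part i) shows that the left side gives $2\kappa\,c_1(T_Y)$. Now $c_1(T_Y)\ne0$, and $\cK$ is nonzero on both components by Proposition~\ref{Pp_Euler}. By the K\"unneth formula, $\kappa'=\kappa$.
\end{proof}

\sssec{} The map $Y\times P\to P$, $(y,\zeta)\mapsto\zeta+\iota(y)$, is smooth and proper of relative dimension one. By adjunction, $c$ becomes a morphism $c:V*\cK\to\cK$. Let $\on{sw}$ be the commutativity constraint on $V*V$.

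\begin{Cor}\label{Cor_Clifford}
The function $\kappa$ is constant. After rescaling $b$, one has
$$
c\circ(\id*c)\circ(1+\on{sw})=2\,q*\id:V*V*\cK\to\cK .
$$
\end{Cor}
\begin{proof}
Because of the shift in $V$, $\on{sw}$ corresponds to minus the exchange of the factors of $W\boxtimes W$. So under adjunction the left side corresponds to $c_2-c_2'$, while $q*\id$ corresponds to $\Gys$, up to overall signs. By Proposition~\ref{Pp_relations}, the left side is $\pm\kappa\,q*\id$.

By (\ref{eq_cover}) and Proposition~\ref{Pp_Euler}, some $\omega_\eta(\cK)$ is nonzero. Choose $v\in\omega_\eta(V)$ with $q(v,v)\ne0$, which is possible by Lemma~\ref{Lm_H1}. It acts on $\omega_\eta(\cK)$, exchanging the contributions of $P^0$ and $P^1$. Its square is $\pm\frac12q(v,v)\kappa$. So $v$ is invertible and commutes with $\kappa$, and the two values of $\kappa$ agree. Multiplying $b$ by a scalar multiplies $\kappa$ by its square.
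\end{proof}

\section{Waldspurger periods}\label{S_periods}

In this section we prove parts ii) and iii) of Theorem~\ref{Th_main}, and Corollary~\ref{Cor_main}.

\ssec{The commutant}

\sssec{} The algebra $\cA=\cK*\cK^\vee$ satisfies $\Hom(K,\cA)=\Hom(K*\cK,\cK)$. So $c$ may be viewed as a morphism $V\to\cA$. Let $\epsilon:\one\to\cA$ be the involution of $\cK$ equal to $(-1)^a$ on $P^a$. It anticommutes with $c$, since $V$ is supported on $P^1$.

We compute with indices, which is legitimate in any rigid symmetric monoidal category. A word such as $c_ic_j$ denotes a morphism $V*V\to\cA$. Indices are permuted by the commutativity constraint, and are raised and contracted by means of $q$. Corollary~\ref{Cor_Clifford} reads $c_ic_j+c_jc_i=2q_{ij}$.

The next lemma is the usual Fock space argument for the canonical anticommutation relations.

\begin{Lm}\label{Lm_Fock}
There is a direct summand $\cZ$ of $\cA$ that commutes with $c_ic_j$ and through which the unit $\one\to\cA$ factors, such that
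$$
\oplus_{r\ge0}\,\wedge^rV*\cZ\iso\cA .
$$
Only finitely many of the summands are nonzero.
\end{Lm}
\begin{proof}
Define morphisms $V*\cA\to\cA$ by $L_i(f)=c_if$ and $R_i(f)=\epsilon f\epsilon c_i$. Their anticommutators are
$$
\{L_i,L_j\}=2q_{ij},\qquad\{R_i,R_j\}=-2q_{ij},\qquad\{L_i,R_j\}=0 .
$$
Put $e_i=\frac12(L_i+R_i)$ and $\partial_i=\frac12(L_i-R_i)$. Then
$$
\{e_i,e_j\}=\{\partial_i,\partial_j\}=0,\qquad\{e_i,\partial_j\}=q_{ij}.
$$
The endomorphism $\sN=e_i\partial^i$ of $\cA$ satisfies $\sN e_i=e_i(\sN+1)$ and $\sN\partial_i=\partial_i(\sN-1)$. By induction,
\begin{equation}\label{eq_number}
e_{i_1}\cdots e_{i_r}\partial^{i_r}\cdots\partial^{i_1}=\sN(\sN-1)\cdots(\sN-r+1).
\end{equation}

Since $\End(\cA)$ is finite-dimensional, $\cA$ is a finite direct sum of generalized eigenobjects $\cA_\mu$ of $\sN$. Each $\partial$ lowers $\mu$ by one, so the left side of (\ref{eq_number}) vanishes for large $r$. Hence $\sN$ is semisimple, with eigenvalues in $\ZZ_{\ge0}$.

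Put $\cZ=\cA_0$. It is killed by $\partial$. The $r$-fold products of the $e_i$ and of the $\partial^i$ give morphisms $\wedge^rV*\cZ\to\cA_r$ and $\cA_r\to\wedge^rV*\cZ$. Their composition on $\cA_r$ is $r!$ by (\ref{eq_number}). The other composition is also $r!$, as one sees by moving the $\partial$'s to the right. So they are isomorphisms.

The unit is killed by $\partial$, so it factors through $\cZ$. On $\cZ$ one has $L_i=R_i$, hence $L_iL_j=-R_jR_i$. This says that $c_ic_jz=zc_ic_j$ for $z$ in $\cZ$.
\end{proof}

\begin{Pp}\label{Pp_support}
$\cZ$ is a sheaf with finite support, placed in degree zero.
\end{Pp}
\begin{proof}
\emph{Step 1.} The inclusion $\cZ\to\cA$ is adjoint to a morphism $z:\cZ\boxtimes\cK\to\mult^!\cK$ on $P\times P$. Denote the coordinates on $P\times P$ by $(\zeta,\zeta')$. That $\cZ$ commutes with $c_ic_j$ means that on $Y^2\times P\times P$ one has
$$
c_2(y_1,y_2,\zeta+\zeta')\circ z(\zeta,\zeta')=z(\zeta,\zeta'+\iota(y_1)+\iota(y_2))\circ c_2(y_1,y_2,\zeta').
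$$
Restrict this to $y_2=\sigma y_1$, compose with $\delta$, and apply Proposition~\ref{Pp_relations}~i). Recall that $\kappa$ is a nonzero constant, and note that $\cP_{y,\zeta+\zeta'}=\cP_{y,\zeta}\otimes\cP_{y,\zeta'}$. We find that $z\circ c_1(\cP_{y,\zeta})=0$ on $Y\times P\times P$.

Write the component of $c_1(\cP)$ in $\H^1(Y)\otimes\H^1(P)$ as $\sum_j\gamma_j\otimes\alpha_j$, where the $\gamma_j$ form a basis. By the K\"unneth formula and adjunction, each composition
$$
\cZ\xrightarrow{\ \alpha_j\ }\cZ[1]\to\cA[1]
$$
vanishes. Since $\cZ$ is a direct summand of $\cA$, each $\alpha_j$ acts by zero on $\cZ$.

\smallskip
\emph{Step 2.} Suppose that the support of $\cZ$ is infinite. Then there is a smooth projective connected curve $C$ with a nonconstant map to $\tilde P$, such that the pull-back of $\cZ$ is lisse and nonzero on an affine open set $C^\circ\subset C$. As $C^\circ$ has cohomological dimension one, this pull-back is the sum of its shifted cohomology sheaves. So the $\alpha_j$ act by zero on a nonzero local system on $C^\circ$. Taking traces, we see that they vanish in $\H^1(C^\circ)$, hence in $\H^1(C)$.

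Thus $c_1(\cP|_{Y\times C})$ has no component in $\H^1(Y)\otimes\H^1(C)$. This component is the map of Tate modules induced by the map $C\to\uPic Y$ that classifies $\cP$. So $C\to\uPic Y$ is constant. But $\cP$ defines a finite map $\tilde P\to\uPic Y$, namely $\cB\mapsto\cB^2\otimes\phi^*\cO(x_0)^{-\deg\cB}$. This is a contradiction.

\smallskip
\emph{Step 3.} We can now write $\cZ=\oplus_j\cZ_j[j]$, where the $\cZ_j$ are sheaves with finite support. The complex $\cZ_j*\cK$ is a direct summand of a sum of translates of $\cK$, so it is perverse. The inclusion of $\cZ_j[j]$ into $\cA$ corresponds to a morphism $\cZ_j*\cK[j]\to\cK$, which vanishes for $j>0$. The projection onto $\cZ_j[j]$ corresponds to a morphism $\cK\to\cZ_j*\cK[j]$, which vanishes for $j<0$. Hence $\cZ=\cZ_0$.
\end{proof}

\ssec{Proof of Theorem~\ref{Th_main}}

\sssec{} Part i) follows from Proposition~\ref{Pp_perverse}. That proposition also gives $\cK*\cK\simeq\cA$. So Lemma~\ref{Lm_Fock} yields
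\begin{equation}\label{eq_dim}
\omega_\eta(\cK)^{\otimes2}\simeq\Big(\bigoplus_r\wedge^r\omega_\eta(V)\Big)\otimes\omega_\eta(\cZ).
\end{equation}
By Lemma~\ref{Lm_H1} and Proposition~\ref{Pp_support}, the right side is placed in degree zero. Hence so is $\omega_\eta(\cK)$.

By (\ref{eq_cover}), the signs in Proposition~\ref{Pp_Euler}~i) are then both positive, and
$$
\sum_\eta\dim\omega_\eta(\cK)=2^{2g}\cdot2^{n/2}.
$$
By Proposition~\ref{Pp_Euler}~ii), each of the $2^{2g}$ terms equals $2^{n/2}$. Now (\ref{eq_dim}) gives $\dim\omega_\eta(\cZ)=1$.

The morphism $\omega_\eta(\one)\to\omega_\eta(\cZ)$ sends $1$ to the identity of $\omega_\eta(\cK)$. So it is an isomorphism for every $\eta$. The cone of $\one\to\cZ$ has finite support, so it vanishes by (\ref{eq_cover}). Therefore
\begin{equation}\label{eq_final}
\cK*\cK\simeq\cA\simeq\oplus_{r\ge0}\wedge^rV .
\end{equation}
By (\ref{eq_wedge}), this is ii).

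\sssec{} The map $m_{\phi,r}$ takes values in $P^a$ for $a\equiv r$. For a character sheaf $\cL$, tensor (\ref{eq_final}) by $\cL$ and take the cohomology of $P^a$. This gives the isomorphism of iii) for the corresponding $\cJ$. Its right side is $\oplus_{r\equiv a}\wedge^r\omega_\cL(V)$, which is placed in degree zero by Lemma~\ref{Lm_H1}. In particular, \emph{$\omega_\cL(\cK)$ is a vector space of dimension $2^{n/2}$ placed in degree zero, for every $\cL$.} Part iv) is proved in Appendix~\ref{S_app}. \qed

\ssec{Proof of Corollary~\ref{Cor_main}}

\sssec{} Form the stack $\cQ$ in the family over $S=\on{RCov}^d$. By Lemma~\ref{Lm_covector}, the map $\cQ\to\Bun_H\times S$ is smooth. So $\gq^*F$ is universally locally acyclic over $S$, and self-dual up to a shift. The same then holds for its direct image under the proper map $\cQ\to U\times S$. By (\ref{eq_Hecke_r}), this direct image is a shift of $E^{\boxtimes r}\boxtimes\cF_E$. Hence $\cF_E$ is lisse, and it is a local system by Theorem~\ref{Th_main}~iii). It is self-dual by the Krull--Schmidt theorem, compatibly with the grading.

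The morphism $c$ is a pull-back of $b$, so it is defined in the family. It gives an odd morphism $\cV\otimes\cF_E\to\cF_E$. By Corollary~\ref{Cor_Clifford}, the Clifford relation holds on each fibre, and the normalization of $b$ does not depend on $\phi$. We get a homomorphism from the Clifford algebra of $\cV$ to ${\mathcal E}nd(\cF_E)$. On each fibre the source is a simple algebra, since $n$ is even, and both sides have dimension $2^n$. So it is an isomorphism. \qed

\appendix
\section{Semisimplicity}\label{S_app}

\ssec{} We deduce Theorem~\ref{Th_main}~iv) from (\ref{eq_final}) by Chevalley's theorem on tensor products of semisimple representations. For this we need an abelian tensor category containing $\cK$. We construct it as in \cite{GL,KW}, with singular support in place of generic vanishing.

\sssec{} We use the following facts about complexes on a smooth variety $S$. See \cite{Be,Sa1,Sa2}, and \cite{Ba} for $\Qlb$-coefficients.

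\smallskip\noindent
(S1) $\Ss(K)\subset T^*S$ is closed, conical and of pure dimension $\dim S$. It is the union of the singular supports of the irreducible constituents of the ${}^p\!\H^j(K)$, and it is unchanged by $\DD$. It lies in the zero section if and only if $K$ is lisse.

\smallskip\noindent
(S2) One has $\Ss(K\boxtimes K')=\Ss(K)\times\Ss(K')$. The singular support of a smooth pull-back, or of a proper direct image, is contained in the transform of $\Ss(K)$ under the cotangent correspondence.

\smallskip\noindent
(S3) The vanishing cycles $\Phi_f(K)$ of a function $f$ are supported at the points where $df\in\Ss(K)$. If $K$ is perverse, they are nonzero at any isolated such point.

\smallskip
Recall also that $\Phi_f$, suitably shifted, is exact for the perverse t-structure and commutes with proper direct images.

\sssec{} Trivialize $T^*P$ by translations. Call $K\in\D(P)$ \emph{admissible} if for each covector $\xi\ne0$ there are only finitely many $\zeta$ with $(\zeta,\xi)\in\Ss(K)$. By (S1), this property is stable under cones, duality, perverse truncations and subquotients.

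\begin{Lm}\label{Lm_adm}
i) $\cK$ is admissible.

\noindent ii) If $K,K'$ are admissible perverse sheaves, then $K*K'$ is admissible, and ${}^p\!\H^j(K*K')$ is lisse for $j\ne0$.
\end{Lm}
\begin{proof}
i) Let $(\zeta,\xi)\in\Ss(\cK)$ with $\xi\ne0$. By (\ref{eq_Hecke_r}) and (S2), we have $\gp^*(0,\xi)=\gq^*\theta$ for some $\theta$, at a point of $\cQ$ over $\zeta$. Here $\theta\ne0$, as $\gp$ is smooth. Lemma~\ref{Lm_covector} leaves finitely many possibilities for $\zeta$.

ii) Since $K*K'$ is a direct summand of $u_*(u^*K*u^*K')$, we may work on the scheme $\tilde P$. By (S2), $\Ss(K*K')$ lies in the closed set
$$
\Lambda=\{(\zeta+\zeta',\xi)\mid(\zeta,\xi)\in\Ss(K),\ (\zeta',\xi)\in\Ss(K')\}.
$$
This has finite fibres over all $\xi\ne0$. So $K*K'$ is admissible, and $\Lambda$ has dimension at most $\dim P$ off the zero section.

Suppose that $G={}^p\!\H^j(K*K')$ is not lisse. Then $\Ss(G)$ contains a component of $\Lambda$ other than those of the zero section. Let $(\zeta_0,\xi)$ be a general point of it. Pick a function $f$ near $\zeta_0$ with $df(\zeta_0)=\xi$ and with general Hessian. As $p\ne2$, the graph of $df$ is transversal to $\Lambda$ at this point. By (S3), $\Phi_f(G)$ is nonzero at $\zeta_0$.

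On the other hand, near $\zeta_0$ the complex $\Phi_f(K*K')$ is the direct image of $\Phi_{f\circ\mult}(K\boxtimes K')$. The latter is perverse. By (S3) and admissibility, it has finite support. So its direct image is perverse, and $j=0$.
\end{proof}

\sssec{Proof of Theorem~\ref{Th_main} iv)} Lisse complexes form a tensor ideal in $\D(P)$. Let $\cT$ be the Serre quotient of the category of admissible perverse sheaves by the lisse ones. By Lemma~\ref{Lm_adm}, convolution makes $\cT$ a rigid abelian tensor category. For $d>0$ one has $\End(\one)=\Qlb$. For $d=0$, the action of $\mu_2$ splits $\cT$ into a product of two categories with this property, and we argue in each of them.

By (\ref{eq_final}), $V$ lies in $\cT$, and $\wedge^rV=0$ for large $r$. So every object of the abelian tensor subcategory generated by $V$ is killed by some exterior power. This subcategory is therefore Tannakian, by Deligne's criterion \cite[Th\'eor\`eme~7.1]{De}. The object $V$ is semisimple, being the direct image of the semisimple perverse sheaf $W[1]$ under a finite map from a curve. So the Tannaka group has a faithful semisimple representation, and is reductive. By (\ref{eq_final}), $\cK*\cK$ is semisimple in $\cT$.

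We now use an argument of Serre \cite{Se}. If $K\subset\cK$ is a subobject in $\cT$, then $K*\cK\to\cK*\cK$ has a retraction. Take its partial trace over the second factor, and divide by $\dim\cK=2^{n/2}$. The result is a retraction of $K\to\cK$. So $\cK$ is semisimple in $\cT$.

By class field theory on $Y$, an irreducible local system on $P^a$ is the restriction of a character sheaf $\cL$. One has
$$
\Hom(\cL[\dim P],\cK)=\H^{-\dim P}(\omega_{\cL^{-1}}(\cK))=0,
$$
because $\dim P=g_Y-g>0$. So $\cK$ has no nonzero lisse subobject. Being self-dual, it has no nonzero lisse quotient either. On objects with these two properties the quotient functor is fully faithful. Hence $\cK$ is a direct sum of such objects, each irreducible in $\cT$. Each summand is an irreducible perverse sheaf: for any subobject of it, either the subobject or the quotient is lisse, hence zero. \qed

\end{document}
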